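# A short proof that the minimal bad array lemma is equivalent to $\Pi^1_2$-comprehension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund, Pakhomov and Soldà proved that Simpson's and Laver's versions of the minimal bad array lemma are equivalent to $\Pi^1_2$-comprehension over $\mathsf{ATR}_0$. We give a short proof that quotes no result about better quasi orders and uses neither a Ramsey theorem nor transfinite recursion. It also lowers the base theory to $\mathsf{RCA}_0$.

## 1. The theorem

We identify a set $X\subseteq\mathbb N$ with its increasing enumeration $x_0<x_1<\cdots$. We write $X{\restriction}k$ for its first $k$ elements and $X^-$ for $X\setminus\{x_0\}$. The symbols $\sqsubseteq$ and $\sqsubset$ mean initial segment and proper initial segment, and $[V]^\omega$ is the class of infinite subsets of $V$.

A *block* with infinite *base* $V\subseteq\mathbb N$ is a set $B$ of nonempty finite subsets of $V$ such that each $X\in[V]^\omega$ has exactly one initial segment in $B$. In particular, no member of $B$ is a proper initial segment of another. An *array* is a function $f$ on a block $B_f$, whose base we call $V_f$. For $X\in[V_f]^\omega$ we write

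$$f[X]=\text{the initial segment of $X$ in $B_f$},\qquad f(X)=f(f[X]).$$

Let $R$ be a reflexive relation on a countable set $Q$. An array $f$ with values in $Q$ is *bad* if $f(X)\,R\,f(X^-)$ holds for no $X\in[V_f]^\omega$. A *partial ranking* of $R$ is a well-founded partial order $\le'$ on $Q$ such that $p\,R\,q\le' r$ implies $p\,R\,r$. If $R$ is a quasi order, this last condition just says that $\le'$ is contained in $R$.

A partial ranking gives two ways to compare arrays $g$ and $f$. Both require $V_g\subseteq V_f$.

* We write $g\le' f$ if $g(X)\le' f(X)$ for all $X\in[V_g]^\omega$. We write $g<'f$ if $g(X)<'f(X)$ for all such $X$.
* We write $g\preceq f$ if each $t\in B_g$ has an initial segment $s\in B_f$, with $g(t)=f(s)$ if $s=t$ and $g(t)<'f(s)$ if $s\sqsubset t$. We write $g\prec f$ if moreover $B_g\not\subseteq B_f$.

The minimal bad array lemma goes back to Nash-Williams [6]. Here are the versions of Simpson [9] and Laver [4], as formulated in [3].

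> **(S)** Let $\le'$ be a partial ranking of a quasi order. For every bad array $f_0$ there is a bad $f\le' f_0$ that admits no bad $g<'f$.
>
> **(L)** Let $\le'$ be a partial ranking of a reflexive relation. For every bad array $f_0$ there is a bad $f\preceq f_0$ that admits no bad $g\prec f$.

**Theorem.** *Over $\mathsf{RCA}_0$, and hence over $\mathsf{ATR}_0$, the principles* (S), (L) *and $\Pi^1_2$-comprehension are equivalent.*

### Previous work

The equivalence over $\mathsf{ATR}_0$ is due to Freund, Pakhomov and Soldà [3, Theorem 1.3], and I know of no other proof of it.

Their derivation of $\Pi^1_2$-comprehension from (S) starts from Marcone's $\Pi^1_2$-completeness theorem [5]. They combine Marcone's relations into a single relation, which is not transitive. In order to apply (S), they convert it into a partial order by extending a construction of Pouzet [7]. This takes a transfinite recursion, arrays with values in a power set, and two applications of the open Ramsey theorem. For the converse they formalize Fraïssé's proof [1, 7.3.5] of (L) with the help of a $\beta_2$-model.

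Freund, Marcone, Pakhomov and Soldà [2] studied weaker base theories. Over $\mathsf{RCA}_0$, they derived arithmetical comprehension from a version of the lemma. They also considered a variant $\mathsf{MBA}^-$ in which no initial array $f_0$ is prescribed. The proof in [3] applies to this variant too, but over $\mathsf{ACA}_0$ it does not even imply $\mathsf{ATR}_0$.

### What is new

1. **Transitivity comes for free.** We choose $f_0$ so that $f\le' f_0$ forces $f(X)$ to record the first *two* elements of $X$. An arbitrary relation can then be inserted into an order resembling Rado's [8] (Lemma 1). This removes Pouzet's construction, the transfinite recursion, the power set and the Ramsey theorem. The use of $f_0$ is essential, so the argument does not apply to $\mathsf{MBA}^-$.
2. **Marcone's theorem is not needed.** Since our arrays record $\min X$, a witness for a $\Sigma^1_2$ statement can be read off directly (Section 3).
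3. **One greedy pass through the finite sets proves (L)** (Section 4). The proof in [3] minimizes a parameter and repairs the array at every stage, and then shows that the parameters are monotone and tend to infinity. We fix the schedule in advance and glue two arrays only once, at the end.
4. **The base theory drops to $\mathsf{RCA}_0$.**

Several ideas are borrowed. The pairs $(\sigma,s)$ in Section 3 come from Marcone's proof [5]. The use of minimality to settle all instances of a formula at once comes from [3], as does the use of a $\beta_2$-model. The limit and gluing operations in Section 4 are adapted from [1, 3].

### Facts used without proof

We use only the following textbook facts from [10].

* **(F1)** Over $\mathsf{RCA}_0$, $\Sigma^0_1$-comprehension implies $\mathsf{ACA}_0$, and $\mathsf{ACA}_0$ proves König's lemma (III.1.3 and III.7.2).
* **(F2)** Kleene's normal form (V.1.4) gives the following. For each $\Sigma^1_2$ formula $\psi(i)$, possibly with parameters, $\mathsf{ACA}_0$ proves that there is a sequence of trees $T_i$ of pairs of finite sequences such that
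$$\psi(i)\iff\exists z\in2^{\mathbb N}\ \forall y\in\mathbb N^{\mathbb N}\ \exists k\ \ (z{\restriction}k,\,y{\restriction}k)\notin T_i.$$
* **(F3)** $\Pi^1_2$-comprehension implies that any finitely many sets belong to a countable coded $\beta_2$-model (VII.6.9 and VII.7.4). This is a sequence $M$ of sets such that a $\Sigma^1_2$ statement with parameters in $M$ is true if and only if it is true in $M$.

## 2. The order

Suppose we are given a set of *labels*, each with an *index* and a *level* in $\mathbb N$. Suppose also that we are given an arbitrary relation "$d$ is a *successor* of $c$" between labels of the same index.

A *labelling* is an array $F$ whose values are finite sets of labels, such that for all $X\in[V_F]^\omega$:

* **(A)** the labels in $F(X)$ have level $x_0$, and their indices are distinct and less than $x_0$;
* **(B)** every label in $F(X)$ has a successor in $F(X^-)$.

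We say that $i$ *occurs in* $F$ if there is a $t\in B_F$ such that $F(t)$ contains a label of index $i$. This is a $\Sigma^0_1$ condition.

An *$i$-thread* is an array $c$ with base $\mathbb N$ such that, for all $X$, the value $c(X)$ is a label of index $i$ and level $x_0$, and $c(X^-)$ is a successor of $c(X)$.

**Lemma 1** ($\mathsf{RCA}_0$). *Assume* (S). *There is a labelling in which $i$ occurs whenever an $i$-thread exists.*

*Proof.* Let $Q$ be the set of triples $(a,b,E)$, where $a<b$ and $E$ is a finite set of labels of level $a$ whose indices are distinct and less than $a$. Define

$$
\begin{aligned}
(a,b,E)\le'(a',b',E')&\iff (a,b)=(a',b')\text{ and }E\supseteq E',\\
(a,b,E)\ll(a',b',E')&\iff b<a',\text{ or }b=a'\text{ and some label in $E$ has no successor in $E'$}.
\end{aligned}
$$

The partial order $\le'$ is well-founded because $|E|\le a$.

Let $\le$ be the union of $\le'$ and $\ll$. We check that it is transitive. The relation $\ll$ persists when $E$ grows or $E'$ shrinks, so each of $p\le' q\ll r$ and $p\ll q\le' r$ implies $p\ll r$. If
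$$(a,b,E)\ll(a',b',E')\ll(a'',b'',E''),$$
then $b\le a'<b'\le a''$, so $(a,b,E)\ll(a'',b'',E'')$ *whatever the labels are*. Thus $\le$ is a quasi order with partial ranking $\le'$.

Let $f_0(X)=(x_0,x_1,\emptyset)$, on the block of all two-element sets. The arrays $f\le' f_0$ are exactly those of the form
$$f(X)=(x_0,x_1,F(X))$$
with $F$ satisfying (A). For such an array we have $f(X^-)=(x_1,x_2,F(X^-))$. So $f$ is bad if and only if $F$ satisfies (B). In particular, $f_0$ is bad. Let $f\le' f_0$ be given by (S), and let $F$ be the corresponding labelling.

Suppose that $c$ is an $i$-thread but $i$ does not occur in $F$. For infinite $X\subseteq V_f\setminus[0,i]$, put
$$g(X)=\bigl(x_0,\ x_1,\ F(X)\cup\{c(X)\}\bigr),$$
where $g[X]$ is the longer of $f[X]$ and $c[X]$. Conditions (A) and (B) still hold, so $g$ is a bad array. But $g<'f$, which contradicts the choice of $f$. ∎

## 3. (S) implies $\Pi^1_2$-comprehension

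We work in $\mathsf{RCA}_0$ and assume (S). A reader who wants only the theorem over $\mathsf{ATR}_0$ can skip Step 1.

### Step 1: arithmetical comprehension

Let $\delta(i,j)$ be a bounded formula. Take as labels the pairs $(i,a)$ such that $\delta(i,j)$ holds for all $j<a$. This label has index $i$ and level $a$, and all labels of index $i$ are its successors. Let $F$ be given by Lemma 1.

If $\forall j\,\delta(i,j)$ holds, then $X\mapsto(i,x_0)$ is an $i$-thread, so $i$ occurs in $F$. Conversely, suppose that $F(X)$ contains a label of index $i$. Iterating (B) shows that $(i,x_n)$ is a label for every $n$, so $\forall j\,\delta(i,j)$ holds.

Thus $\forall j\,\delta(i,j)$ is equivalent to a $\Sigma^0_1$ condition. The set it defines and its complement exist by $\Delta^0_1$-comprehension. By (F1) we have $\mathsf{ACA}_0$.

### Step 2: $\Pi^1_2$-comprehension

Let $\psi(i)$ be a $\Sigma^1_2$ formula, with trees $T_i$ as in (F2). A label is now a triple $(i,\sigma,s)$, where $\sigma$ is a binary sequence of length $k\ge1$ and $s=\{s_0<\dots<s_{k-1}\}$, such that

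$$(\sigma,\tau)\notin T_i\quad\text{for every }\tau\in\mathbb N^k\text{ with }\tau(j)\le s_j\text{ for all }j<k.$$

This label has index $i$ and level $s_0$. Its successors are the labels $(i,\sigma',s')$ with $\sigma\sqsubseteq\sigma'$ and $s^-\sqsubseteq s'$.

Let $F$ be given by Lemma 1. We show that

$$\psi(i)\iff i\text{ occurs in }F.$$

Then $\{i:\neg\psi(i)\}$ exists by arithmetical comprehension, as required.

**From left to right.** Let $z$ witness $\psi(i)$ as in (F2), and let $X\in[\mathbb N]^\omega$. Consider the sequences $\tau$ such that $(z{\restriction}|\tau|,\tau)\in T_i$ and $\tau(j)\le x_j$ for all $j<|\tau|$. They form a finitely branching tree with no infinite path. By König's lemma this tree is finite. So there is a least $k=k(X)\ge1$ such that
$$c(X)=(i,\ z{\restriction}k,\ X{\restriction}k)$$
is a label. This defines an array $c$ with $c[X]=X{\restriction}k(X)$.

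Since $X^-$ dominates $X$ pointwise, we have $k(X)\le k(X^-)$. Hence $c(X^-)$ is a successor of $c(X)$. So $c$ is an $i$-thread, and $i$ occurs in $F$.

**From right to left.** Call $X\in[V_F]^\omega$ *active* if $F(X)$ contains a label of index $i$. By (A) this label is unique, and we write it as $(i,\sigma_X,s_X)$. By assumption, some set is active. By (B), if $X$ is active then so is $X^-$, and
$$\sigma_X\sqsubseteq\sigma_{X^-},\qquad (s_X)^-\sqsubseteq s_{X^-}.$$
Iterating this gives two facts about each active $X$.

**(a)** *We have $s_X\sqsubset X$.* Indeed, let $j<|s_X|$ and $Y=\{x_j,x_{j+1},\dots\}$. Entry $j$ of $s_X$ equals entry $0$ of $s_Y$, which is $x_j$ by (A).

**(b)** *Every $Y\in[V_F]^\omega$ with $\min Y>\max F[X]$ is active and satisfies $\sigma_X\sqsubseteq\sigma_Y$.* Indeed, $F$ has the same value at $X$ and at $F[X]\cup Y$. We reach $Y$ from the latter set by deleting the least element finitely many times.

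By (b), any two of the strings $\sigma_X$ have a common extension. These strings can be read off the values $F(t)$ with $t\in B_F$, so their union exists by arithmetical comprehension. Pad it with zeros if it is finite, and call the result $z\in2^{\mathbb N}$.

Let $y\in\mathbb N^{\mathbb N}$ be arbitrary. By (b) there is an active $X$ with $y(j)\le x_j$ for all $j$. By (a), its label is $(i,z{\restriction}k,X{\restriction}k)$ for some $k$. The definition of a label now gives $(z{\restriction}k,y{\restriction}k)\notin T_i$. So $z$ witnesses $\psi(i)$. ∎

## 4. $\Pi^1_2$-comprehension implies (L)

Unwinding the definition, $g\preceq f$ says that $V_g\subseteq V_f$ and that each $X\in[V_g]^\omega$ satisfies

$$\bigl(g[X]=f[X]\text{ and }g(X)=f(X)\bigr)\quad\text{or}\quad\bigl(f[X]\sqsubset g[X]\text{ and }g(X)<'f(X)\bigr).\tag{1}$$

Hence $\preceq$ is reflexive and transitive, and $g\preceq f$ implies $g\le' f$.

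Say that $g$ *splits* a finite set $s$ if $s\sqsubset t$ for some $t\in B_g$. Then $g\prec f$ holds if and only if $g\preceq f$ and $g$ splits a member of $B_f$.

**The construction.** Let $f_0$ be bad. List the nonempty finite subsets of $\mathbb N$ without repetition as $u_0,u_1,\dots$, so that $m_n=\max u_n$ is nondecreasing. We define bad arrays $f_n$ with blocks $B_n$ and bases $V_n$.

A *candidate at stage $n$* is a bad array $g\preceq f_n$ that splits $u_n$ and satisfies
$$V_g\cap[0,m_n]=V_n\cap[0,m_n].$$
Let $f_{n+1}$ be a candidate at stage $n$ if there is one. Otherwise let $f_{n+1}=f_n$.

To make these choices, use (F3) to fix a coded $\beta_2$-model $M$ that contains $Q$, $R$, $\le'$ and $f_0$. Being a candidate is a $\Pi^1_1$ property. So if $f_n\in M$ and a candidate exists, then $M$ contains one, and we take the first in the enumeration of $M$. For members of $M$, being a candidate can be evaluated in $M$. The recursion is therefore arithmetical in the code of $M$, and the sequence $(f_n)$ exists. The rest of the proof needs only $\mathsf{ACA}_0$.

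**The limit.** Put $V=\bigcap_nV_n$. Since $(m_n)$ is nondecreasing,

$$V\cap[0,m_n]=V_n\cap[0,m_n]\quad\text{for all }n.\tag{2}$$

The set $V$ is infinite. This is clear if only finitely many stages have a candidate. Otherwise, note that each such stage $n$ has $m_n\in u_n\subseteq V_n$, so that $m_n\in V$ by (2), and that $m_n\to\infty$.

For $X\in[V]^\omega$, the values $f_n(X)$ are $\le'$-nonincreasing and hence eventually constant. By (1), the segments $f_n[X]$ are eventually constant too. Therefore
$$B_f=\{s\subseteq V: s\in B_n\text{ for all large }n\},\qquad f(s)=\lim_n f_n(s)$$
defines an array $f$ with base $V$. For each $X\in[V]^\omega$ we have $f[X]=f_n[X]$ and $f(X)=f_n(X)$ for all large $n$. It follows that $f$ is bad and that $f\preceq f_n$ for all $n$.

**Minimality.** Suppose that $g\prec f$ is bad. Let $n$ be least such that $u_n\in B_f$ and $g$ splits $u_n$. We turn $g$ into a candidate at stage $n$ by enlarging its base to
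$$U=V_g\cup(V\cap[0,m_n]).$$
The choice of $n$ ensures the following:

$$\text{if $X\in[U]^\omega$ and $g$ splits $f[X]$, then $X\subseteq V_g$.}\tag{3}$$

Indeed, in this case $f[X]\subseteq V_g$ and $\max f[X]\ge m_n$, while all elements of $U$ above $m_n$ lie in $V_g$.

Obtain $h$ from $f$ as follows. Keep only the members of $B_f$ that are subsets of $U$. Then replace each member that $g$ splits by its extensions in $B_g$, with the values given by $g$. By (3), $h$ is an array with base $U$. It splits $u_n$ and satisfies $h\preceq f\preceq f_n$. By (1) and (3), for $X\in[U]^\omega$ we have

$$h(X)=\begin{cases}g(X)&\text{if }X\subseteq V_g,\\ f(X)&\text{otherwise.}\end{cases}$$

To see that $h$ is bad, suppose that $h(X)\,R\,h(X^-)$. If $X\subseteq V_g$, this contradicts the badness of $g$. Otherwise we get $f(X)\,R\,h(X^-)\le' f(X^-)$ and hence $f(X)\,R\,f(X^-)$, which contradicts the badness of $f$.

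In view of (2), $h$ is a candidate at stage $n$. So $f_{n+1}$ was chosen to split $u_n$, say $u_n\sqsubset t\in B_{n+1}$. But $u_n\in B_f$ and $f\preceq f_{n+1}$ give an $s\in B_{n+1}$ with $s\sqsubseteq u_n\sqsubset t$. This is impossible in a block. ∎

## 5. (L) implies (S)

This step is routine and follows [3]. We work in $\mathsf{RCA}_0$. Given a bad $f_0$, let $f\preceq f_0$ be as in (L). By (1) we have $f\le' f_0$.

Suppose that $g<'f$ is bad. We represent $g$ on a finer block. For $X\in[V_g]^\omega$, let $g'[X]$ be the shortest initial segment of $X$ that properly extends both $f[X]$ and $g[X]$, and let $g'(X)=g(X)$. Then $g'$ is bad, and the second alternative of (1) holds for $g'$ and $f$ at every $X$. So $g'\prec f$, which contradicts the choice of $f$. ∎

Sections 3, 4 and 5 together prove the theorem.
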